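\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\aaa}{\mathfrak{a}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\lex}{\mathrm{lex}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Jac}{Jac}

\newtheorem{headthm}{Theorem}
\renewcommand{\theheadthm}{\Alph{headthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
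\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\renewcommand{\labelenumi}{\rm(\roman{enumi})}

\begin{document}

\title{Multidegrees, normal cones, and specialization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{multidegrees, mixed multiplicities, Segre numbers, Hilbert series, families, semicontinuity}
\subjclass[2020]{13H15, 13D40, 13A30, 14C17}

\begin{abstract}
We determine exactly which jumps the multigraded Hilbert series of an iterated associated graded module can have under specialization over a Noetherian base. No flatness, equidimensionality or finite type hypothesis is needed. It follows that all Hilbert coefficients are upper semicontinuous for a dominance order, and that this order is optimal. We thereby strengthen the semicontinuity theorems of Cid-Ruiz, Polini and Ulrich for mixed multiplicities, projective degrees and Segre numbers, and we obtain one for their polar-Segre multiplicities.
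\end{abstract}

\maketitle

\section{Introduction}

The theme of this paper is \emph{the change of multidegrees and Segre numbers under specialization}. Multidegrees, or mixed multiplicities, are the leading coefficients of a multigraded Hilbert polynomial. Segre numbers are the leading coefficients attached to the bigraded ring $\gr_\mm(\gr_I(R))$ (see \cite{AM,AR}), and they characterize integral dependence \cite{GG,PTUV}.

Cid-Ruiz, Polini and Ulrich proved that the mixed multiplicities of the fibers of a multigraded module are upper semicontinuous \cite[Theorem A]{CPU}, and that projective degrees of rational maps are lower semicontinuous \cite[Theorem B]{CPU}. They also showed that Segre numbers are lexicographically upper semicontinuous, for ideals of positive height in flat families of finite type with equidimensional fibers \cite[Theorem E]{CPU}. The analytic models for the last result are due to Massey \cite{Mas} and to Gaffney and Gassler \cite{GG}. These theorems concern leading coefficients only. We deduce all three from one theorem on the whole Hilbert series, and we prove a converse to it.

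\smallskip
\noindent 1.1. \textbf{Hilbert series of normal cones in families.}
\smallskip

Let $A\to R$ be a homomorphism of Noetherian rings, and let $I_1,\dots,I_k\subset R$ be ideals such that $R/(I_1+\dots+I_k)$ is a finite $A$-module. Let $M$ be a finitely generated $\ZZ^p$-graded module over a standard $\NN^p$-graded $R$-algebra. We allow $k=0$ and $p=0$. Put
\[
G(M)=\gr_{I_k}\big(\cdots\gr_{I_2}(\gr_{I_1}(M))\cdots\big).
\]
For $\pp\in\Spec(A)$, let $H_\pp$ be the Hilbert series of $G(M\otimes_A\kappa(\pp))$ in the variables $w=(u,z)=(u_1,\dots,u_k,z_1,\dots,z_p)$. Let $\CC$ be the set of finite sums of series of the forms
\[
\frac{u^\alpha z^\rho}{(1-w)^\mu}\qquad\text{and}\qquad\frac{(u^\alpha-u^{\alpha'})z^\rho}{(1-w)^\mu},
\]
where $\alpha,\alpha'\in\NN^k$, $\alpha<_\lex\alpha'$, $\rho\in\ZZ^p$ and $\mu\in\NN^{k+p}$. Our main result says that $\CC$ is precisely the set of possible jumps.

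\begin{headthm}[Theorems \ref{thm_series} and \ref{thm_sharp_series}]\label{thmA}
\leavevmode
\begin{enumerate}
\item The function $\pp\mapsto H_\pp$ is constant on the members of a finite partition of $\Spec(A)$ into locally closed sets, and $H_\pp-H_\qq\in\CC$ whenever $\pp\supseteq\qq$.
\item Every element of $\CC$ equals $H_\pp-H_\qq$ for some family over a discrete valuation ring.
\item If $A$ is reduced, then $H_\pp$ is locally constant if and only if $G(M)$ is flat over $A$.
\end{enumerate}
\end{headthm}

To extract numbers, substitute $w=1-t$ and expand $H_\pp=\sum_{a\in\ZZ^{k+p}}h_a(\pp)\,t^{-a}$. The \emph{Hilbert coefficients} $h_a$ include the multidegrees and all other coefficients of the Hilbert polynomial. We write $a\trianglerighteq b$, and say that $a$ \emph{dominates} $b$, if
\begin{equation}\label{eq_dom}
a_i+\dots+a_k\ge b_i+\dots+b_k\quad(1\le i\le k)\qquad\text{and}\qquad a_j\ge b_j\quad(k<j\le k+p).
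\end{equation}

\begin{headthm}[Theorems \ref{thm_dom} and \ref{thm_sharp_dom}]\label{thmB}
\leavevmode
\begin{enumerate}
\item For every $a\in\ZZ^{k+p}$, the function $h_a$ is upper semicontinuous on each subset of $\Spec(A)$ on which all $h_b$ with $b\vartriangleright a$ are constant.
\item Let $D:\NN^{k+p}\to\ZZ$ have finite support and be positive at the $\trianglerighteq$-maximal points of its support. Then some jump $H_\pp-H_\qq$ has the same maximal exponents as $D$, and its coefficients on $\NN^{k+p}$ are given by a positive multiple of $D$. For $k\le1$ no multiple is needed.
\end{enumerate}
\end{headthm}

For $k=0$ dominance is the componentwise order, and Theorem \ref{thmB} extends \cite[Theorem A]{CPU} from the mixed multiplicities to every coefficient of the Hilbert polynomial (Corollary \ref{cor_mixed}). The case $k=1$ does the same for projective degrees (Corollary \ref{cor_maps}).

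\smallskip
\noindent 1.2. \textbf{Segre numbers and polar-Segre multiplicities.}
\smallskip

Now take $k=2$ and $p=0$. Let $I_1=I$ be any ideal and let $I_2=Q$ satisfy $R/Q=A$. Let $S(\pp)$ be the localization of $R\otimes_A\kappa(\pp)$ at the maximal ideal generated by $Q$, and let $d$ bound the dimensions of all the modules $M\otimes_RS(\pp)$. We write $c_i(\pp)$ and $\nu_i(\pp)$ for the Segre numbers and polar-Segre multiplicities of $I$ on these modules, computed in dimension $d$ (see \S\ref{subsec_segre}).

\begin{headthm}[Corollary \ref{cor_segre} and Theorem \ref{thm_sharp_segre}]\label{thmC}
\leavevmode
\begin{enumerate}
\item The function $(c_0,\dots,c_d)$ is lexicographically upper semicontinuous on $\Spec(A)$.
\item Let $\pp\supseteq\qq$. At the first index $i$ for which the pairs $(c_i,\nu_i)$ at $\pp$ and $\qq$ differ, both $c_i(\pp)\ge c_i(\qq)$ and $\nu_i(\pp)\ge\nu_i(\qq)$.
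\item If $d\ge1$ and $c\ge_\lex c'$ are nonzero vectors in $\NN^{d+1}$, then $dc$ and $dc'$ are the Segre numbers of the special and generic fibers of a flat family of finite type with equidimensional fibers.
\end{enumerate}
\end{headthm}

Part (i) is \cite[Theorem E]{CPU} for modules, with its hypotheses of flatness, finite type, equidimensionality and positive height removed. In particular it applies to formal families such as $R=A[[x_1,\dots,x_n]]$. We describe the differences $H_\pp-H_\qq$ completely, but not the pairs $(H_\pp,H_\qq)$. Pairs obey further constraints: the factor $d$ in part (iii) cannot be deleted (Remark \ref{rem_factor}).

\smallskip
\noindent 1.3. \textbf{Relation to earlier work.}
\smallskip

For $k\le1$, Theorem \ref{thmA}(i) refines familiar semicontinuity statements for Hilbert polynomials and Hilbert--Samuel functions (see \cite{Kol,Lip,Smi}), and part (iii) is modeled on the numerical criterion for normal flatness \cite{Ben}. The main difficulty is the case $k\ge2$. Cid-Ruiz and Cutkosky \cite{CC} recently identified a Segre number that must increase modulo a parameter in an equidimensional, universally catenary ring. Greuel and Pfister \cite{GP} proved the semicontinuity of completed fiber dimensions in formal families; we use the same finiteness hypothesis and completed base change. The positivity of extremal coefficients of a single Hilbert polynomial is central in \cite{KMU}.

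Our main tool, Proposition \ref{prop_key}, is the spectral sequence of a filtered two-term complex. For a filtration by one ideal, this idea underlies the negative consecutive cancellations of \cite{RS,Sam}, and it is close to \cite[Theorem 1.2.6]{FOV} and \cite[Theorem 2.5]{CR}. Here the pages are indexed by the lexicographically ordered group $\ZZ^k$, so both their finiteness and their convergence require an argument.

\section{Preliminaries and notation}

We write $\NN=\ZZ_{\ge0}$, denote unit vectors by $\ee_i$, and let $|a|$ be the sum of the entries of $a$. For an $A$-module $N$ we put $N(\pp)=N\otimes_A\kappa(\pp)$. We work in a slightly wider setting than that of the introduction.

\begin{setup}\label{setup}
Let $A$ be a Noetherian ring and let $T$ be a Noetherian $\NN^p$-graded ring such that $T_0$ is an $A$-algebra. Let $I_1,\dots,I_k\subset T$ be homogeneous ideals, put $\aaa=[I_1+\dots+I_k]_0$, and assume that $T_0/\aaa$ is a finite $A$-module. Let $M$ be a finitely generated $\ZZ^p$-graded $T$-module. The setup is \emph{standard} if $T$ is standard graded over $T_0$ and each $I_i$ is generated in degree zero.
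\end{setup}

For $\alpha\in\ZZ^k$ let
\[
F^\alpha M=\sum_{\gamma\in\NN^k,\ \gamma\ge_\lex\alpha}I_1^{\gamma_1}\cdots I_k^{\gamma_k}M .
\]
For $k\ge1$, the lexicographic successor and predecessor of $\alpha$ are $\alpha^{\pm}=\alpha\pm\ee_k$. We have $F^\gamma T\cdot F^\alpha M\subseteq F^{\gamma+\alpha}M$, and the iterated associated graded module is
\[
G(M)=\bigoplus_{\alpha\in\ZZ^k}F^\alpha M/F^{\alpha^+}M .
\]
For $k=0$ we set $G(M)=M$. The module $G(M)$ is concentrated in degrees $\NN^k\times\ZZ^p$ and is annihilated by $\aaa$. Its formation commutes with flat extensions of $T_0$. Hence inverting $1+\aaa$ changes neither $G(M)$ nor any $G(M(\pp))$, and \emph{we may always arrange that $\aaa\subseteq\Jac(T_0)$}.

Choose finitely many homogeneous generators $y$ of the $T_0$-algebra $T$, of nonzero degrees, and finitely many homogeneous generators $f$ of each $I_i$. Let $\DD\subset\NN^{k+p}\setminus\{0\}$ be the set of the degrees $(0,\deg y)$ and $(\ee_i,\deg f)$. In the standard case we let $\DD$ be the set of all unit vectors. Then $G(M)$ is a finitely generated module over a polynomial ring over $A$ whose variables have degrees in $\DD$. The same holds for each fiber, so we may define
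\[
H_\pp=\Hilb\big(G(M(\pp))\big)=\sum_\gamma\dim_{\kappa(\pp)}\big[G(M(\pp))\big]_\gamma\,w^\gamma .
\]

\begin{definition}
A \emph{block} is a series $B=u^\alpha z^\rho/\prod_{l=1}^n(1-w^{d_l})$ with $\alpha\in\NN^k$, $\rho\in\ZZ^p$, $n\ge0$ and $d_l\in\DD$. A \emph{shift difference} is a series $(1-u^\beta)B$, where $\beta\in\ZZ^k$, $\beta>_\lex0$ and $\alpha+\beta\in\NN^k$. We let $\CC$ be the set of finite sums of blocks and shift differences.
\end{definition}

In the standard case this is the set $\CC$ of the introduction. We shall quote the following facts.

\begin{remark}\label{rem_facts}
\leavevmode
\begin{enumerate}
\item Let $N$ be a finitely generated graded module, concentrated in degrees $\NN^k\times\ZZ^p$, over a polynomial ring over a field with variables of degrees in $\DD$. Then $\Hilb(N)$ is a finite sum of blocks whose numerators $w^\gamma$ satisfy $N_\gamma\ne0$, and the largest number $n$ of factors in a denominator is $\dim N$. (Pass to an initial module and take a Stanley decomposition.)
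\item If $J$ is a finitely generated ideal of a ring $C$ and $C/J$ is Noetherian, then the $J$-adic completion $\widehat C$ is Noetherian and $J$-adically complete, and $\widehat C/J^n\widehat C=C/J^n$ \cite[Tags 05GG, 05GH]{Stacks}.
\item If $C\to C'$ is a map of Noetherian rings and $C'/J^nC'$ is flat over $C/J^n$ for all $n$, then $C'$ is flat over $C$ at every prime containing $JC'$ \cite[Tag 0523]{Stacks}.
\item A finitely generated module over an algebra of finite type over a Noetherian domain $A$ becomes $A$-free after inverting a nonzero element of $A$ \cite[Theorem 24.1]{Mat}.
\item A Noetherian local domain that is not a field is dominated by a discrete valuation ring of its fraction field \cite[Proposition 7.1.7]{EGA}.
\end{enumerate}
\end{remark}

\begin{lemma}\label{lem_order}
Suppose that $k\ge1$ and $\aaa\subseteq\Jac(T_0)$, and let $N$ be a finitely generated graded $T$-module. Then $\bigcap_vI_i^vN=0$ for each $i$. Moreover, for $0\ne x\in N$ there is a lexicographically largest $\alpha$ with $x\in F^\alpha N$.
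\end{lemma}

\begin{proof}
By Krull's intersection theorem, the annihilator of $\bigcap_vI_i^vN$ contains an element of $1+I_i$. This annihilator is homogeneous, so it contains an element of $1+\aaa$, which is a unit. Thus the intersection is zero. Now let $\alpha_1$ be the $I_1$-adic order of $x$, let $\alpha_2$ be the $I_2$-adic order of its nonzero class in $I_1^{\alpha_1}N/I_1^{\alpha_1+1}N$, and so on. Then $x\in F^\alpha N\setminus F^{\alpha^+}N$.
\end{proof}

\section{The behavior of Hilbert series}

This section contains the proof of parts (i) and (iii) of Theorem \ref{thmA}, in the generality of Setup \ref{setup}. We begin by measuring the failure of exactness of $G$. Inequalities between elements of $\ZZ^k$ in the next statement and its proof are lexicographic.

\begin{proposition}\label{prop_key}
Suppose that $\aaa\subseteq\Jac(T_0)$, and let $\varphi:M'\to M$ be a homomorphism of degree zero between finitely generated graded $T$-modules. There exist $0<\beta_1<\dots<\beta_r$ in $\ZZ^k$ and chains of graded $G(T)$-modules
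\begin{gather*}
\Ker G(\varphi)=Z_1\supseteq Z_2\supseteq\dots\supseteq Z_{r+1},\\
\IM G(\varphi)=B_0\subseteq B_1\subseteq\dots\subseteq B_r=\Ker\big(G(M)\twoheadrightarrow G(\Coker\varphi)\big)
\end{gather*}
with isomorphisms $Z_j/Z_{j+1}\to B_j/B_{j-1}$ of degree $(\beta_j,0)$ for $1\le j\le r$. In degree $\alpha$, the module $Z_{r+1}$ is the image of $F^\alpha M'\cap\Ker\varphi$.
\end{proposition}

\begin{proof}
For $k=0$ take $r=0$. Let $k\ge1$. For $\beta\in\ZZ^k$ define graded submodules $Z(\beta)\subseteq G(M')$ and $B(\beta)\subseteq G(M)$ by
\[
Z(\beta)_\alpha=\text{image of }F^\alpha M'\cap\varphi^{-1}(F^{\alpha+\beta}M),\qquad
B(\beta)_\alpha=\text{image of }F^\alpha M\cap\varphi(F^{\alpha-\beta}M').
\]
As $\beta$ grows, $Z(\beta)$ decreases and $B(\beta)$ increases. We have $Z(0^+)=\Ker G(\varphi)$ and $B(0)=\IM G(\varphi)$.

\emph{Step 1: the isomorphisms.} Put $U=F^\alpha M'\cap\varphi^{-1}(F^{\alpha+\beta}M)$. The rules $x\mapsto[x]$ and $x\mapsto[\varphi(x)]$ map $U$ onto $Z(\beta)_\alpha/Z(\beta^+)_\alpha$ and onto $B(\beta)_{\alpha+\beta}/B(\beta^-)_{\alpha+\beta}$. Both maps have kernel
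\[
\big(U\cap F^{\alpha^+}M'\big)+\big(U\cap\varphi^{-1}(F^{\alpha^++\beta}M)\big).
\]
This gives a $G(T)$-linear isomorphism $Z(\beta)/Z(\beta^+)\to B(\beta)/B(\beta^-)$ of degree $(\beta,0)$.

\emph{Step 2: finiteness.} Let $\Sigma$ be the set of $\beta>0$ for which these quotients are nonzero. An infinite subset of a totally ordered set contains a strictly monotone sequence. An increasing sequence in $\Sigma$ gives a strictly ascending chain of modules $B(\beta)$. A decreasing one gives a strictly ascending chain of modules $Z(\beta)$. Since $G(M)$ and $G(M')$ are Noetherian, $\Sigma$ is finite, say $\Sigma=\{\beta_1<\dots<\beta_r\}$. Put $B_0=B(0)$, and put $Z_j=Z(\beta_j)$ and $B_j=B(\beta_j)$ for $1\le j\le r$. Define $Z_{r+1}$ as in the statement. It is contained in every $Z(\beta)$.

\emph{Step 3: the chains change only at $\Sigma$.} Let $\xi\in Z(0^+)$ be the class of a homogeneous element $x\in F^\alpha M'$, and put $N=M/\varphi(F^{\alpha^+}M')$. Then $\xi\in Z(\beta)$ if and only if the image of $\varphi(x)$ in $N$ lies in $F^{\alpha+\beta}N$. If this image is zero, then $\xi\in Z_{r+1}$. Otherwise Lemma \ref{lem_order} gives a largest $\beta$ with $\xi\in Z(\beta)$, and this $\beta$ belongs to $\Sigma$. Therefore $Z(0^+)=Z_1$ and $Z(\beta_j^+)=Z_{j+1}$.

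Every $B(\beta)$ maps to zero in $G(\Coker\varphi)$. Conversely, a nonzero homogeneous element $\eta\in G(M)_\alpha$ that maps to zero is the class of some $\varphi(x)\in F^\alpha M$. The image of $x$ in $N'=M'/\varphi^{-1}(F^{\alpha^+}M)$ is nonzero, and $\eta\in B(\beta)$ if and only if this image lies in $F^{\alpha-\beta}N'$. By Lemma \ref{lem_order} there is a smallest $\beta$ with $\eta\in B(\beta)$. Either $\beta\le0$ or $\beta\in\Sigma$. Hence $B_r$ is the whole kernel, and $B(\beta_j^-)=B_{j-1}$. Step 1 now gives the required isomorphisms.
\end{proof}

Applied to a uniformizer, the proposition computes the jump over a discrete valuation ring.

\begin{proposition}\label{prop_dvr}
Let $A$ be a discrete valuation ring with uniformizer $s$. Then $0:_{G(M)}s$ has a finite filtration with graded factors $N_0,\dots,N_r$ such that
\[
H_{(s)}-H_{(0)}=\Hilb(N_0)+\sum_{j=1}^r(1-u^{\beta_j})\Hilb(N_j),\qquad\beta_j>_\lex0 .
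\]
This series belongs to $\CC$. If $M$ is flat over $A$, then $N_0=0$.
\end{proposition}

\begin{proof}
Arrange that $\aaa\subseteq\Jac(T_0)$ and apply Proposition \ref{prop_key} to multiplication by $s$ on $M$. Put $N_0=Z_{r+1}$ and $N_j=Z_j/Z_{j+1}$. Each graded component $L$ of $G(M)$ is a finite $A$-module, so $\dim(L/sL)=\operatorname{rank}L+\dim(0:_Ls)$. Since $G$ commutes with inverting $s$, we obtain
\[
\Hilb\big(G(M)/B_0\big)=H_{(0)}+\sum_{j=0}^r\Hilb(N_j).
\]
On the other hand $G(M/sM)=G(M)/B_r$, so
\[
H_{(s)}=\Hilb\big(G(M)/B_0\big)-\sum_{j=1}^ru^{\beta_j}\Hilb(N_j).
\]
The formula follows. Each $N_j$ is killed by $s$. For $j\ge1$, both $N_j$ and its shift $B_j/B_{j-1}$ are concentrated in degrees $\NN^k\times\ZZ^p$. Thus the series lies in $\CC$ by Remark \ref{rem_facts}(i). If $M$ is flat, then $\Ker\varphi=0$ and so $N_0=0$.
\end{proof}

A base change of $T$ need not be Noetherian. Completion repairs this without affecting the series.

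\begin{lemma}\label{lem_base}
Let $V$ be a Noetherian $A$-algebra and let $T_0'$ be the $\aaa$-adic completion of $T_0\otimes_AV$. Then $T'=T\otimes_{T_0}T_0'$, the ideals $I_iT'$ and the module $M'=M\otimes_{T_0}T_0'$ satisfy Setup \ref{setup} over $V$, with the same set $\DD$. Their series at a prime $\nn\subset V$ is $H_\pp$, where $\pp$ is the contraction of $\nn$ to $A$.
\end{lemma}

\begin{proof}
The ring $(T_0/\aaa)\otimes_AV$ is finite over $V$. By Remark \ref{rem_facts}(ii), $T_0'$ is Noetherian and $T_0'/\aaa^nT_0'=(T_0/\aaa^n)\otimes_AV$. This proves the first assertion.

Put $C=T_0\otimes_A\kappa(\pp)$ and $C'=T_0'\otimes_V\kappa(\nn)$. These rings are Noetherian, we have $M'(\nn)=M(\pp)\otimes_CC'$, and
\[
C'/\aaa^nC'=(C/\aaa^nC)\otimes_{\kappa(\pp)}\kappa(\nn).
\]
By Remark \ref{rem_facts}(iii), the ring $C''=(1+\aaa C')^{-1}C'$ is flat over $C$. As $\aaa$ annihilates the associated graded modules,
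\[
G(M'(\nn))=G(M(\pp)\otimes_CC'')=G(M(\pp))\otimes_CC''=G(M(\pp))\otimes_{\kappa(\pp)}\kappa(\nn).\qedhere
\]
\end{proof}

In the next two proofs we put $M_v=I_1^vM/I_1^{v+1}M$ and write $G'$ for the functor attached to $I_2,\dots,I_k$ over $T/I_1$. Thus $G(M)=\bigoplus_vG'(M_v)$. If $M/I_1^vM$ is flat over $A$, then the sequence $0\to M_v\to M/I_1^{v+1}M\to M/I_1^vM\to0$ stays exact on fibers, and so
\begin{equation}\label{eq_commute}
M_v(\pp)=I_1^vM(\pp)/I_1^{v+1}M(\pp).
\end{equation}

\begin{lemma}\label{lem_flat}
If $\aaa\subseteq\Jac(T_0)$ and $G(M)$ is flat over $A$, then $M$ is flat over $A$ and $G(M(\pp))\cong G(M)\otimes_A\kappa(\pp)$ for every $\pp$.
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. By induction each $M_v$ is flat and $G'(M_v(\pp))\cong G'(M_v)\otimes_A\kappa(\pp)$. Hence all $M/I_1^vM$ are flat, and \eqref{eq_commute} gives the isomorphism. For an ideal $J\subset A$, the kernel of $J\otimes_AM\to M$ maps to zero in each $J\otimes_A(M/I_1^vM)$. It therefore lies in $\bigcap_vI_1^v(J\otimes_AM)$, which is zero by Lemma \ref{lem_order}. Thus $M$ is flat.
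\end{proof}

\begin{theorem}\label{thm_series}
In Setup \ref{setup} we have the following.
\begin{enumerate}
\item There is a finite partition of $\Spec(A)$ into locally closed sets on which $H_\pp$ is constant.
\item If $\pp\supseteq\qq$, then $H_\pp-H_\qq\in\CC$.
\item If $A$ is reduced, then $H_\pp$ is locally constant if and only if $G(M)$ is flat over $A$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By Noetherian induction it suffices to show, for each prime $\qq$, that the series is constant on a nonempty open subset of $V(\qq)$. Reduce modulo $\qq$, so that $A$ is a domain. By Remark \ref{rem_facts}(iv), after inverting a nonzero element of $A$ the module $G(M)$ is free. Its graded components are then projective of constant rank. Invert $1+\aaa$ and apply Lemma \ref{lem_flat}.

(ii) We may assume $\pp\ne\qq$. By Remark \ref{rem_facts}(v), there is a map from $A$ to a discrete valuation ring $V$ whose two primes contract to $\pp$ and $\qq$. Apply Lemma \ref{lem_base} and Proposition \ref{prop_dvr}.

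(iii) Arrange that $\aaa\subseteq\Jac(T_0)$. If $G(M)$ is flat, then the series is locally constant by Lemma \ref{lem_flat}. We prove the converse by induction on $k$. For $k=0$, it holds because a finite module of locally constant fiber dimension over a reduced Noetherian ring is projective. For $k\ge1$ we show that $G'(M_v)$ is flat, by induction on $v$. By Lemma \ref{lem_flat} the modules $M_0,\dots,M_{v-1}$ are flat, so \eqref{eq_commute} holds. Hence $\Hilb(G'(M_v(\pp)))$ is the coefficient of $u_1^v$ in $H_\pp$, and it is locally constant. The induction on $k$ completes the proof.
\end{proof}

\section{Hilbert coefficients and the dominance order}

We now turn Theorem \ref{thm_series} into numerical statements. In the standard case every block has the form $w^\gamma/(1-w)^\mu$. Substituting $w=1-t$ expands any integer combination $H$ of blocks as a Laurent series $\sum_ah_a(H)\,t^{-a}$. We call $a$ an \emph{exponent} of $H$ if $h_a(H)\ne0$. In one variable, $w^\gamma/(1-w)^\mu$ differs from $\sum_{a\ge1}h_a(1-w)^{-a}$ by a Laurent polynomial. Taking products, we see that the Hilbert polynomial of $H$ is
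\begin{equation}\label{eq_poly}
\sum_{\bn\in\NN^{k+p}}h_{\bn+\mathbf 1}(H)\prod_j\binom{v_j+n_j}{n_j},\qquad\mathbf 1=(1,\dots,1).
\end{equation}
The dominance order \eqref{eq_dom} is translation invariant, and $a\trianglerighteq b$ implies $|a|\ge|b|$.

\begin{theorem}\label{thm_dom}
Let Setup \ref{setup} be standard.
\begin{enumerate}
\item An element of $\CC$ has a positive coefficient at each of its $\trianglerighteq$-maximal exponents.
\item The function $h_a(\pp)=h_a(H_\pp)$ is upper semicontinuous on every subset $Y\subseteq\Spec(A)$ on which all $h_b$ with $b\vartriangleright a$ are constant.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) A block $B=w^\gamma/(1-w)^\mu$ is $t^{-\mu}$ times a power series with constant term $1$. So $\mu$ dominates all exponents of $B$, and $h_\mu(B)=1$.

Consider next $(1-u^\beta)B$, and let $\beta_i>0$ be the first nonzero entry of $\beta$. The factor $1-u^\beta$ is a power series in $t_i,\dots,t_k$ without constant term, and its coefficient of $t_i$ is $\beta_i$. Every monomial $t^c$ of $t^\mu(1-u^\beta)B$ therefore satisfies $c\ge0$ and $c_i+\dots+c_k\ge1$, so that $c\trianglerighteq\ee_i$. Hence $\mu-\ee_i$ dominates all exponents of $(1-u^\beta)B$, and its coefficient is $\beta_i$.

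Thus each summand of an element of $\CC$ has a greatest exponent, with positive coefficient. Let $L$ be the finite set of these greatest exponents. No cancellation occurs at a maximal element of $L$, and every exponent of the sum is dominated by such an element. So the maximal exponents of the sum are the maximal elements of $L$, and their coefficients are positive.

(ii) Let $Y'\supseteq Y$ be the set of all primes at which the $h_b$ with $b\vartriangleright a$ take the same values as on $Y$. If $\pp\supseteq\qq$ lie in $Y'$, then $a$ is either not an exponent of $H_\pp-H_\qq$ or a maximal one. Hence $h_a(\pp)\ge h_a(\qq)$ by (i) and Theorem \ref{thm_series}(ii). For $e\in\ZZ$, the set $W=\{\pp\in Y'\mid h_a(\pp)\ge e\}$ is constructible by Theorem \ref{thm_series}(i). So each point of $\overline W$ is a specialization of a point of $W$, and $\overline W\cap Y'=W$.
\end{proof}

\begin{example}
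Let $k=3$ and $p=0$, and suppose that all $G(M(\pp))$ have dimension at most two. The indices $(1,0,1)$ and $(0,2,0)$ are incomparable. Thus $h_{(1,0,1)}$ and $h_{(0,2,0)}$ are both upper semicontinuous wherever $h_{(0,0,2)}$ and $h_{(0,1,1)}$ are constant. This is more than a lexicographic statement would give.
\end{example}

\begin{remark}[The degree of the jump]
Let the setup be standard and let $M$ be flat over a discrete valuation ring with uniformizer $s$. The jump in Proposition \ref{prop_dvr} is then a sum of shift differences. By the proof of Theorem \ref{thm_dom}(i) and Remark \ref{rem_facts}(i), the largest value of $|a|$ among its exponents is $\dim(0:_{G(M)}s)-1$, unless $0:_{G(M)}s=0$. So, for $e\ge0$, all $h_a$ with $|a|\ge e$ are constant if and only if $\dim(0:_{G(M)}s)\le e$.
\end{remark}

\begin{remark}[Additivity]\label{rem_add}
Let the setup be standard over a field. For an exact sequence $0\to M'\to M\to M''\to0$, Proposition \ref{prop_key} gives
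\[
\Hilb G(M')+\Hilb G(M'')-\Hilb G(M)=\sum_j(1-u^{\beta_j})\Hilb(Z_j/Z_{j+1}).
\]
If $\dim G(M')\le d$, then the exponents of the right side satisfy $|a|<d$. Hence the $h_a$ with $|a|=d$ are additive on this sequence.
\end{remark}

\subsection{Mixed multiplicities and rational maps}

Let $k=0$ and let $T$ be standard graded over $T_0=A$. Write the Hilbert polynomial of $M(\pp)$ as $\sum_{\bn\in\NN^p}e_\bn(\pp)\prod_j\binom{v_j+n_j}{n_j}$.

\begin{corollary}\label{cor_mixed}
For every $\bn\in\NN^p$, the function $e_\bn$ is upper semicontinuous on each subset of $\Spec(A)$ on which the $e_\bm$ with $\bm\ge\bn$ and $\bm\ne\bn$ are constant. Conversely, every finitely supported function $\NN^p\to\ZZ$ that is positive at the componentwise maximal points of its support occurs as $\bn\mapsto e_\bn(\pp)-e_\bn(\qq)$ with $\pp\supseteq\qq$.
\end{corollary}

\begin{proof}
We have $e_\bn=h_{\bn+\mathbf 1}$ by \eqref{eq_poly}. Apply Theorem \ref{thm_dom} and, for the converse, Theorem \ref{thm_sharp_dom} below.
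\end{proof}

The function in \cite[Theorem A]{CPU} equals $e_\bn$ on the open set where the Hilbert polynomial has degree at most $|\bn|$, and equals $\infty$ elsewhere. That theorem is the case of Corollary \ref{cor_mixed} in which the subset is this open set.

\begin{corollary}\label{cor_maps}
Let $T$ be a standard $\NN$-graded algebra that is flat over $T_0=A$, and let $I\subset T$ be generated by forms of degree $\delta>0$. Give the Rees algebra of $IT(\pp)$ its standard bigrading. Each coefficient $e_\bn$ of its Hilbert polynomial is lower semicontinuous on every subset of $\Spec(A)$ on which the $e_\bm$ with $\bm\ge\bn$ and $\bm\ne\bn$ are constant.
\end{corollary}

\begin{proof}
Use Setup \ref{setup} with $k=p=1$, $M=T$ and $\DD=\{(0,1),(1,\delta)\}$. We have $H_\pp(1,z)=\Hilb(T(\pp))$ and
\[
\RR_\pp:=\sum_{v\ge0}\Hilb\big(I^vT(\pp)\big)u^v=\frac{H_\pp(1,z)-uH_\pp}{1-u}.
\]
Let $\pp\supseteq\qq$. By flatness, $H_\pp-H_\qq$ vanishes at $u=1$, so it is a sum of shift differences only. Therefore $\RR_\qq-\RR_\pp=u(H_\pp-H_\qq)/(1-u)$ is a sum of blocks. In the variables $x=uz^\delta$ and $z$ these are standard bigraded blocks. The proof of Theorem \ref{thm_dom}, for the componentwise order and with the sign reversed, now applies to $\RR_\pp$.
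\end{proof}

For $T=A[x_0,\dots,x_r]$, the $e_\bn$ with $|\bn|>r$ vanish, and those with $|\bn|=r$ are the projective degrees. This case is \cite[Theorem B(ii)]{CPU}.

\subsection{Segre numbers and polar-Segre multiplicities}\label{subsec_segre}

Let $A\to R$, $I$, $Q$, $M$, $S(\pp)$ and $d$ be as in \S1.2, so that $H_\pp$ is the Hilbert series of $\gr_Q(\gr_I(M(\pp)))$. Let $\RR_\pp(u_1,u_2)$ be the Hilbert series of $\gr_Q\big(\bigoplus_vI^vM(\pp)\big)$. For $0\le i\le d$ put
\[
c_i(\pp)=h_{(i,d-i)}(H_\pp),\qquad m_i(\pp)=h_{(i+1,d-i)}(\RR_\pp),\qquad\nu_i(\pp)=m_i(\pp)+c_i(\pp).
\]
Suppose that $M=R$, $\dim S(\pp)=d$ and $IS(\pp)$ is proper. Applying \eqref{eq_poly} to sum transforms shows that these are the Segre numbers, the polar multiplicities and, for $i\ge1$, the polar-Segre multiplicities of \cite[\S\S5--6]{CPU}.

By Remark \ref{rem_facts}(i), $H_\pp$ is a sum of blocks with $|\mu|\le d$, and $\RR_\pp$ is a sum of blocks with $|\mu|\le d+1$ and $\mu_2\le d$. In particular, the $c_i$ are the only coefficients $h_a(H_\pp)$ with $|a|\ge d$ that can be nonzero.

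\begin{corollary}\label{cor_segre}
With this notation we have the following.
\begin{enumerate}
\item The function $(c_0,\dots,c_d)$ is lexicographically upper semicontinuous.
\item If $\pp\supseteq\qq$, and $c_j$ and $\nu_j$ agree at $\pp$ and $\qq$ for all $j<i$, then $c_i(\pp)\ge c_i(\qq)$ and $\nu_i(\pp)\ge\nu_i(\qq)$.
\item Suppose that $\dim\big((M/IM)\otimes_RS(\pp)\big)<d$ for all $\pp$, and let $0\le i<d$. Then $h_{(i,d-1-i)}$ is upper semicontinuous wherever $c_1,\dots,c_{i+1}$ and the $h_{(j,d-1-j)}$ with $0\le j<i$ are constant.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) The only coefficients strictly dominating $c_i$ that can be nonzero are $c_0,\dots,c_{i-1}$. By Theorem \ref{thm_dom}, the set where $(c_0,\dots,c_d)$ is lexicographically at least a given vector is stable under specialization. It is constructible by Theorem \ref{thm_series}(i), hence closed.

(ii) Apply Theorem \ref{thm_series} to $T=R[y]$ with $\deg y=1$, the ideals $I_1=IyT$ and $I_2=QT$, and the module $M[y]$. The component of $\gr_{I_1}(M(\pp)[y])$ of bidegree $(v,n)$ is $I^vM(\pp)/I^{v+1}M(\pp)$ if $n>v$. It is $I^vM(\pp)$ if $n=v$, and zero if $n<v$. With $x=u_1z$, the series of this family is therefore
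\[
\widetilde H_\pp=\RR_\pp(x,u_2)+\frac{z}{1-z}\,H_\pp(x,u_2).
\]
Write $\widetilde H_\pp-\widetilde H_\qq$ as a finite sum of blocks and shift differences. Their denominators are products of $1-x$, $1-u_2$ and $1-z$. Evaluate these rational functions at
\[
x=e^{-\varepsilon},\qquad z=e^{-\theta\varepsilon},\qquad u_2=e^{-\eta\varepsilon},\qquad\text{where }\varepsilon,\eta>0\text{ and }0<\theta<1 .
\]
Then $u_1=e^{-(1-\theta)\varepsilon}$. For fixed $\theta$ and small $\eta$ we have $u^\beta<1$ for the finitely many $\beta>_\lex0$ that occur, so every summand is positive. Multiply by $\varepsilon^{d+1}$ and let $\varepsilon\to0$. Writing $\Delta$ for the value at $\pp$ minus the value at $\qq$, we get
\[
\sum_{j=0}^d\big(\Delta m_j+\theta^{-1}\Delta c_j\big)\,\eta^{j-d}\ge0\qquad\text{for all small }\eta>0 .
\]
The terms with $j<i$ vanish. Hence $\theta\,\Delta m_i+\Delta c_i\ge0$ for all $0<\theta<1$. Now let $\theta\to0$ and $\theta\to1$.

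(iii) Each $I^vM(\pp)/I^{v+1}M(\pp)$ has dimension less than $d$ at $Q$. So all blocks of $H_\pp$ have $\mu_2<d$, and $h_b=0$ for $b_2\ge d$. The remaining coefficients that strictly dominate $h_{(i,d-1-i)}$ and can be nonzero are those listed. Apply Theorem \ref{thm_dom}.
\end{proof}

\section{Realizing the jumps}

It remains to prove the converse statements. In this section $V$ is any discrete valuation ring, with uniformizer $s$, and all setups are standard. The \emph{jump} of a family over $V$ is $H_{(s)}-H_{(0)}$.

\begin{theorem}\label{thm_sharp_series}
Every element of $\CC$ is the jump of a finitely generated graded module over a polynomial ring over $V$.
\end{theorem}

\begin{proof}
Start with $V[x_1,\dots,x_k]$ in degree zero and $I_i=(x_i)$. For $\alpha\in\NN^k$ let
\[
E_\alpha=V[x_1,\dots,x_k]/(x_1^{\alpha_1+1},\dots,x_k^{\alpha_k+1}).
\]
The element $x^\alpha\in E_\alpha$ is killed by every $x_i$, and the module $E_\alpha/(sx^\alpha)$ has jump $u^\alpha$. For $\alpha<_\lex\alpha'$ consider
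\[
(E_\alpha\oplus E_{\alpha'})/V\cdot(sx^\alpha,-x^{\alpha'}).
\]
On each fiber we factor out a one-dimensional submodule. Its generator has initial form of degree $\alpha$ on the generic fiber and of degree $\alpha'$ on the special fiber. The jump is therefore $u^\alpha-u^{\alpha'}$.

Adjoining a variable of degree zero to the ring, to the module and to $I_i$ multiplies the series of both fibers by $1/(1-u_i)$. Adjoining a variable of degree $\ee_j$ multiplies them by $1/(1-z_j)$, and a shift of the grading multiplies them by $z^\rho$. This realizes all blocks and shift differences. To realize a sum, take the direct sum of the modules over one polynomial ring, with the unused variables acting as zero.
\end{proof}

\begin{theorem}\label{thm_sharp_dom}
Let $D:\NN^{k+p}\to\ZZ$ have finite support and be positive at the $\trianglerighteq$-maximal points of its support. There are an integer $\lambda\ge1$ and a jump $J$ such that $h_a(J)=\lambda D(a)$ for all $a\in\NN^{k+p}$, and $J$ has the same maximal exponents as $D$. If $k\le1$, one can take $\lambda=1$.
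\end{theorem}

\begin{proof}
Let $\Lambda$ be the finite set of points of $\NN^{k+p}$ dominated by a point of the support of $D$. We allow $D$ to have rational values, and we prove the following claim by induction on the size of $\Lambda$. On $\NN^{k+p}$, the function $D$ gives the coefficients of a nonnegative rational combination of blocks and shift differences whose greatest exponents lie in $\Lambda$.

If $\Lambda$ is empty there is nothing to prove. Otherwise let $\ell\in\Lambda$ be maximal. In the coordinates $a_i+\dots+a_k$ $(i\le k)$ and $a_j$ $(j>k)$, a covering relation of the poset $(\NN^{k+p},\trianglerighteq)$ lowers one coordinate by one. So each point covered by $\ell$ has the form $\ell-\ee_j$, or $\ell+\ee_i-\ee_{i+1}$ with $1\le i<k$. For $N\ge1$ consider the block and the shift differences
\[
E_0=(w_1\cdots w_{k+p})^N\,t^{-\ell},\qquad E_i=(u_{i+1}^N-u_i)\,t^{-\ell-\ee_i}\quad(1\le i<k).
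\]
Each has greatest exponent $\ell$, with coefficient $1$. At a point covered by $\ell$, exactly one of them has coefficient $-N$ and the others have coefficient $0$. Let $E$ be their average, and put $D'(a)=D(a)-D(\ell)h_a(E)$ for $a\in\NN^{k+p}$.

The function $D'$ is supported on $\Lambda\setminus\{\ell\}$. A maximal point of this set is either maximal in $\Lambda$ or covered by $\ell$. In the first case $D'=D>0$ there, and in the second case $D'>0$ there for large $N$. The induction applies to $D'$ and proves the claim.

Now clear denominators and apply Theorem \ref{thm_sharp_series}. If $k\le1$, then $E=E_0$ and no denominators arise.
\end{proof}

The last theorem shows that the lexicographic order cannot be improved even under the hypotheses of \cite[Theorem E]{CPU}.

\begin{theorem}\label{thm_sharp_segre}
Let $d\ge1$, and let $c\ge_\lex c'$ be nonzero vectors in $\NN^{d+1}$, indexed by $0,\dots,d$. There are a flat $V$-algebra $R$ of finite type, with equidimensional fibers of dimension $d$, and ideals $I,Q\subset R$ with $R/Q=V$, such that the Segre numbers are $dc$ on the special fiber and $dc'$ on the generic fiber. If $c_0=0$, then $I$ has positive height on both fibers.
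\end{theorem}

\begin{proof}
We use three kinds of pieces. In each, $Q$ is generated by all the variables.
\begin{itemize}
\item[(a)] The ring $V[x_1,\dots,x_d]$ with $I=(x_1,\dots,x_i)$. The Segre numbers are $\ee_i$ on both fibers.
\item[(b)] The ring $V[x_1,\dots,x_d]$ with $I=(x_1,\dots,x_i,sx_{i+1}^N,sx_{i+2},\dots,sx_j)$, where $i<j$. The Segre numbers are $\ee_i$ on the special fiber. On the generic fiber $I$ is a complete intersection and
\[
H_{(0)}=\frac{1+u_2+\dots+u_2^{N-1}}{(1-u_1)^j(1-u_2)^{d-j}},
\]
so they are $N\ee_j$.
\item[(c)] The ring $V[x_0,\dots,x_d]/(x_0-s)$ with $I=(x_1,\dots,x_i)$. The Segre numbers are $\ee_i$ on the special fiber. They are zero on the generic fiber, where $Q$ is the unit ideal.
\end{itemize}
For each $j$ take $d\min(c_j,c'_j)$ pieces (a) of index $j$. If $c\ne c'$, let $i$ be the first index with $c_i\ne c'_i$. There are at most $d$ indices $j$ with $c'_j>c_j$, and all exceed $i$. For each of them take one piece (b) with $N=d(c'_j-c_j)$. The generic Segre numbers now add up to $dc'$. Since $d(c_i-c'_i)\ge d$, the special ones add up to at most $dc$ componentwise. Supply the remainder with pieces (c).

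Embed the pieces $\Spec(R_l)$ in one affine space over $V$, using disjoint sets of coordinates and setting the other coordinates equal to zero. Let $R$ be the coordinate ring of their reduced union. Let $I$ be generated by all the listed elements and $Q$ by all the coordinates. The ring $R$ is torsion-free over $V$, and its fibers are equidimensional of dimension $d$. Since $c'\ne0$, a piece (a) or (b) occurs, and so $R/Q=V$.

Distinct pieces meet only inside $V(Q)$. Hence the cokernel of $R\hookrightarrow\prod_lR_l$ is finite over $V$, and the induced map on each fiber has kernel and cokernel of finite length. By Remark \ref{rem_add}, the Segre numbers of each fiber of $R$ are the sums of those of the pieces. Finally, if $c_0=0$, then every piece has $i\ge1$, so $I$ vanishes on no component of either fiber.
\end{proof}

\begin{remark}\label{rem_factor}
The factor $d$ cannot be deleted. Suppose that a family as in Theorem \ref{thm_sharp_segre}, with $d=2$, had Segre numbers $(1,0,0)$ on the special fiber and $(0,1,1)$ on the generic fiber. By additivity, the special local ring has multiplicity one. By Theorem \ref{thm_dom} for the single ideal $Q$, so does the generic one. Its reduction $S$ is then a domain with the same Segre numbers, and $S$ is regular because it is unmixed of multiplicity one \cite[Theorem 40.6]{Nag}.

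We may assume that $S$ has an infinite residue field. As $c_1\ne0$, we can write $IS=fJ$ with $f$ in the maximal ideal $\mm$ and $J$ either $\mm$-primary or equal to $S$. If $J=S$, then $c_2=0$. Otherwise \cite[Theorem C(iii)]{CPU} gives $c_2=\operatorname{length}\big(S/(g_1,fg_2)\big)$ for general $g_1,g_2\in J$. This is at least $2$, because $fg_2\in\mm^2$. In neither case is $c_2=1$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AM} R. Achilles and M. Manaresi, \emph{Multiplicities of a bigraded ring and intersection theory}, Math. Ann. \textbf{309} (1997), 573--591.

\bibitem{AR} R. Achilles and S. Rams, \emph{Intersection numbers, Segre numbers and generalized Samuel multiplicities}, Arch. Math. \textbf{77} (2001), 391--398.

\bibitem{Ben} B. M. Bennett, \emph{On the characteristic functions of a local ring}, Ann. of Math. \textbf{91} (1970), 25--87.

\bibitem{CR} Y. Cid-Ruiz, \emph{Polar multiplicities and integral dependence}, Int. Math. Res. Not. (2024), no. 17, 12201--12218.

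\bibitem{CC} Y. Cid-Ruiz and S. D. Cutkosky, \emph{Intersection product formulas and integral dependence}, arXiv:2611.06370.

\bibitem{CPU} Y. Cid-Ruiz, C. Polini and B. Ulrich, \emph{Multidegrees, families, and integral dependence}, arXiv:2405.07000.

\bibitem{FOV} H. Flenner, L. O'Carroll and W. Vogel, \emph{Joins and intersections}, Springer, 1999.

\bibitem{GG} T. Gaffney and R. Gassler, \emph{Segre numbers and hypersurface singularities}, J. Algebraic Geom. \textbf{8} (1999), 695--736.

\bibitem{GP} G.-M. Greuel and G. Pfister, \emph{Semicontinuity for families of power series II}, arXiv:2610.05193.

\bibitem{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique II}, Publ. Math. IH\'ES \textbf{8} (1961).

\bibitem{KMU} L. Katth\"an, J. J. Moyano-Fern\'andez and J. Uliczka, \emph{Which series are Hilbert series of graded modules over polynomial rings?}, arXiv:1603.06215.

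\bibitem{Kol} J. Koll\'ar, \emph{Hulls and husks}, arXiv:0805.0576.

\bibitem{Lip} J. Lipman, \emph{Equimultiplicity, reduction, and blowing up}, Commutative algebra (Fairfax, 1979), Dekker, 1982, 111--147.

\bibitem{Mas} D. B. Massey, \emph{L\^e cycles and hypersurface singularities}, Lecture Notes in Math. 1615, Springer, 1995.

\bibitem{Mat} H. Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1989.

\bibitem{Nag} M. Nagata, \emph{Local rings}, Interscience, 1962.

\bibitem{PTUV} C. Polini, N. V. Trung, B. Ulrich and J. Validashti, \emph{Multiplicity sequence and integral dependence}, Math. Ann. \textbf{378} (2020), 951--969.

\bibitem{RS} M. E. Rossi and L. Sharifan, \emph{Consecutive cancellations in Betti numbers of local rings}, arXiv:0904.1086.

\bibitem{Sam} A. Sammartano, \emph{Consecutive cancellations in Tor modules over local rings}, arXiv:1605.05220.

\bibitem{Smi} I. Smirnov, \emph{On semicontinuity of multiplicities in families}, arXiv:1902.07460.

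\bibitem{Stacks} The Stacks project authors, \emph{The Stacks project}, \url{https://stacks.math.columbia.edu}.

\end{thebibliography}

\end{document}
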